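# On the Inherent Ambiguity of Indexed Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some context-free languages have no unambiguous context-free grammar. Whether the same phenomenon occurs for indexed grammars, which generate the word languages of order-2 recursion schemes, has been an open question. We show that it does, in a strong form: there is a *linear* context-free language for which every indexed grammar has *unbounded* ambiguity. We also show that unambiguous indexed languages are not closed under union. The proofs read a grammar as a system of power series, as in the weighted relational semantics of linear logic, and split its arguments into those used a limited number of times and those that can be treated as parameters. This writes the number of derivations of a word as a short sum of rectangles, to which methods from communication complexity apply.

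## 1 Introduction

**Ambiguity at Higher Orders.** A grammar is unambiguous if it derives each word at most once. Parikh [16] showed that some context-free languages have no unambiguous context-free grammar. The textbook example is $\{a^ib^jc^k \mid i=j \text{ or } j=k\}$.

The next level in the hierarchy of higher-order grammars is formed by Aho's *indexed grammars* [2, 10]. At this level the textbook example disappears: it is the disjoint union of the cases $i=j$, $i<j=k$ and $i>j=k$, and each case has an unambiguous indexed grammar. Adams, Freden and Mishna [1] asked whether any indexed language is inherently ambiguous. To our knowledge the question has remained open. This paper answers it.

**Ambiguity via Generating Functions.** An unambiguous context-free language has an algebraic generating function [7], and Flajolet [11] turned this fact into a general method for proving inherent ambiguity. The method does not carry over to indexed grammars. These can duplicate their arguments, and an unambiguous one can have the transcendental generating function $\sum_n z^{2^n}$.

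Dal Lago, Fiorillo and Pistone [9] recently analysed the role of duplication in their study of probabilistic termination. Using the weighted relational model [14], they interpret each non-terminal of a recursion scheme as a power series whose monomials count the uses of its arguments. They obtain a finite polynomial system when each argument either is used a bounded number of times or behaves as a formal parameter.

**Rectangles via Long and Short Arguments.** A lower bound on ambiguity must deal with all grammars, so we cannot impose such a discipline. Our observation is that a weak form of it holds automatically, once the length $n$ of the derived word is fixed. Arguments that produce at least $b$ letters can be used at most $n/b$ times. Arguments that produce fewer letters can be used very often, but they are described by finitely many parameters.

This does not give algebraic equations. It does show that little information crosses a suitably chosen cut of a derivation, and that is enough.

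**Contributions.**

- First, we prove a decomposition theorem. For an indexed grammar of bounded ambiguity, the number of derivations of a word of length $n$ is a sum of $2^{o(n)}$ balanced rectangles (Theorem 5).
- Then, we exhibit a linear language over three letters for which every indexed grammar has ambiguity $\Omega(\log\log n)$ (Theorem 8). This proof is self-contained.
- Finally, using the monotone expanders of Bourgain and Yehudayoff, we show that unambiguous indexed languages are not closed under union, and that infinitely many finite degrees of inherent ambiguity occur (Corollary 12).

## 2 From Indexed Grammars to Rectangles

This section describes the argument informally.

**The Power Series of a Non-Terminal.** Consider the grammar
$$S\to Te,\qquad T\to Tf\mid D,\qquad Df\to DD,\qquad De\to a .$$
It builds a stack $f^ne$ and then doubles $D$ at each pop, producing $a^{2^n}$. A non-terminal with a given top index can be seen as a function, whose arguments are the non-terminals that will read the rest of the stack. Thus $D$ with top index $f$ is the monomial $DD$, which uses one argument twice. In general the function is a power series. We keep its variables non-commutative, so that a monomial records where each argument is used.

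**Cutting a Derivation.** A call of such a function produces a factor of the word with some holes, which its arguments fill. We assign the short holes to the call and the long holes to its context. The two sides then interact only through the positions and labels of at most $n/b$ holes, and through a finite table describing the short words that the arguments can produce.

For large $b$ there are at most $2^{\varepsilon n}$ such interfaces. Given one of them, the two sides can be chosen independently. The number of derivations with that interface is therefore a product of two functions of disjoint sets of positions, that is, a rectangle.

**From Rectangles to Ambiguity.** Our languages state that at least one of several bilinear forms over $\mathbb F_2$ equals $1$. A pushdown automaton can guess one form and evaluate it. A grammar of bounded ambiguity would also let us express, as a polynomial in the number of derivations, that *all* the forms vanish. That event correlates with the sum of the forms. We choose the forms so that their sum has large rank across every relevant cut, and then no short sum of rectangles can correlate with it.

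## 3 Indexed Grammars

We write $[n]=\{1,\dots,n\}$. Logarithms are in base 2.

An *indexed grammar* $\mathcal G$ has finite sets $N$ of non-terminals, $\Sigma$ of terminals and $F$ of indices, a start symbol $S\in N$, and finitely many rules of the forms
$$A\to\alpha,\qquad Af\to\alpha\qquad\big(A\in N,\ f\in F,\ \alpha\in(\Sigma\cup NF^*)^*\big).$$
The inner nodes of a derivation tree carry labels $A[\sigma]$, where $\sigma$ is a stack written with its top on the left. A rule $A\to\alpha$ applies to $A[\sigma]$, and a rule $Af\to\alpha$ applies to $A[f\sigma]$. In both cases, each terminal of $\alpha$ gives a leaf and each $B\gamma$ in $\alpha$ gives a child $B[\gamma\sigma]$. Derivations start from $S[\bot]$, where $\bot\notin F$ is a bottom symbol that no rule pops.

**Definition 1.** Let $a_{\mathcal G}(w)\in\mathbb N\cup\{\infty\}$ be the number of derivation trees with yield $w$. The language of $\mathcal G$ is $\{w\mid a_{\mathcal G}(w)\ge1\}$. The grammar is *$k$-ambiguous* if $a_{\mathcal G}(w)\le k$ for all $w$, and *unambiguous* if it is 1-ambiguous. The *inherent degree* of an indexed language is the least $k$ such that it has a $k$-ambiguous indexed grammar, or $\infty$ if there is no such $k$.

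We assume throughout that every rule has one of four forms:
$$A\to BC\ \text{(binary)},\quad A\to Bf\ \text{(push)},\quad Af\to B\ \text{(pop)},\quad A\to c\ \ (c\in\Sigma\cup\{\varepsilon\}).$$
Any rule can be broken into such rules using fresh non-terminals that have one rule each. This does not change $a_{\mathcal G}$. From now on, "node" means a node labelled by a non-terminal.

## 4 Interpreting Indexed Grammars by Formal Power Series

### 4.1 The Series of a Non-Terminal

All series have coefficients in $\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$, so substitution is always defined. Let $a_{A[\sigma]}$ be the series over $\Sigma$ whose coefficient $a_{A[\sigma]}(v)$ counts the derivation trees from $A[\sigma]$ with yield $v$.

**Definition 2.** Let $A\in N$ and $f\in F\cup\{\bot\}$. A *scope* of $(A,f)$ is a finite tree built by the rules from the root $A[f]$, in which the nodes with empty stack are left unexpanded and all other nodes are expanded. Its yield is a word over $\Sigma\cup N$. The series $a_{A,f}$ is the sum of the yields of all scopes of $(A,f)$.

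In a derivation tree, the *holes* of a node labelled $A[f\sigma]$ are its topmost descendants with a shorter stack. They all have stack $\sigma$. The part of the tree between the node and its holes is a scope of $(A,f)$, with $\sigma$ appended to every stack. Conversely, any scope can be completed by arbitrary derivation trees at its holes. This proves the following composition law.

**Lemma 3.** The series $a_{A[f\sigma]}$ is obtained from $a_{A,f}$ by substituting $a_{B[\sigma]}$ for each $B\in N$.

### 4.2 Balanced Cuts

Fix an integer $b\ge2$, a set $Z\subseteq[n]$ with $|Z|\ge2b$, and a derivation tree whose yield has length $n$.

Each node spans an interval of $[n]$, possibly empty. A node is *long* if its interval has at least $b$ positions, and *short* otherwise. The *core* of a node is its interval minus the intervals of its long holes. Its *weight* is the number of positions of $Z$ in its core. A node is *heavy* if its weight exceeds $|Z|/2$.

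The *successors* of a node are defined as follows:

- for a binary rule, they are its two children;
- for a push rule, they are its child $\mu$ and the long holes of $\mu$;
- for the other rules, there are none.

**Lemma 4.**

1. At a binary or push rule, the cores of the successors partition the core of the node.
2. Exactly one heavy node has no heavy successor. It applies a binary or a push rule.

*Proof.* (1) At a binary rule, the holes of the node are those of its two children. At a push rule with child $\mu$, the holes of the node are the holes of the holes of $\mu$, and a long one can only lie below a long hole of $\mu$. The claim follows in both cases.

(2) The root has no holes, so it is heavy. Every heavy node is long, since $|Z|/2\ge b$.

Every long node other than the root is a successor of a proper ancestor, which is also long. Indeed, if its parent applies a binary or push rule, it is a successor of its parent. If its parent pops an index, it is a successor of the node whose rule pushed that index.

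Hence every heavy node is reached from the root by successor steps, and by (1) all nodes on the way are heavy. Also by (1), a node has at most one heavy successor. So the heavy nodes form a single finite chain, and we take its last element. A node applying $A\to c$ is short, and a long node applying a pop rule has empty core. Neither can be heavy. ∎

We call the node of Lemma 4(2) the *pivot*.

### 4.3 From Power Series to Rectangles

A *rectangle with cut* $Y\subseteq[n]$ is a function on $\Sigma^n$ of the form $w\mapsto g(w|_Y)\,g'(w|_{[n]\setminus Y})$, where $g$ and $g'$ take non-negative real values.

**Theorem 5 (Decomposition).** For every indexed grammar $\mathcal G$ there is a constant $\kappa$ with the following property. Let $b\ge2$ and $k\ge1$, let $Z\subseteq[n]$ satisfy $|Z|\ge2b$, and suppose that $a_{\mathcal G}\le k$ on $\Sigma^n$. Then the restriction of $a_{\mathcal G}$ to $\Sigma^n$ is a sum of at most
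$$Q=(k+1)^{\kappa^b}\,(\kappa b)^{4n/b}$$
rectangles. Each of their cuts $Y$ is a union of at most $2n/b$ intervals and satisfies $|Z|/4\le|Y\cap Z|\le|Z|/2$.

*Proof.* We assign an interface to every derivation tree with yield in $\Sigma^n$, and show that each interface contributes one rectangle.

*Selecting nodes.* The successors of the pivot have total weight greater than $|Z|/2$, and each has weight at most $|Z|/2$. At a binary rule, regard the two children as one family. At a push rule, regard the child as one family and its long holes as a second family. The nodes of a family have the same stack, and none is an ancestor of another.

Some family has total weight greater than $|Z|/4$. From it we can select nodes of positive weight whose total weight lies in $[|Z|/4,|Z|/2]$. If one node has weight at least $|Z|/4$, take it alone. Otherwise, add nodes until the total first reaches $|Z|/4$.

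Fix a procedure for this selection that depends only on the kind of rule at the pivot and on the ordered list of weights of its successors. Let $Y$ be the union of the cores of the selected nodes.

The selected nodes are either long or at most two in number, so there are at most $n/b$ of them. Together they have at most $n/b$ long holes. Hence $Y$ has the properties stated in the theorem.

*Interfaces.* Let $f\sigma$ be the stack of the selected nodes. For $B\in N$ and $v\in\Sigma^*$ with $|v|<b$, put
$$p(B,v)=\begin{cases}a_{B[\sigma]}(v)&\text{if }a_{B[\sigma]}(v)\le k,\\ 0&\text{otherwise.}\end{cases}$$
If $f=\bot$, put $p=0$. The *interface* of the tree consists of:

- the symbol $f$ and the table $p$;
- the intervals and non-terminals of the selected nodes;
- the intervals and non-terminals of their long holes.

The interface determines $Y$.

A family of disjoint non-empty intervals is determined by its sets of left and right endpoints. The set $[n]$ has at most $(eb)^{n/b}$ subsets of size at most $n/b$. So the number of interfaces is at most
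$$(|F|+1)\,(k+1)^{|N|(|\Sigma|+1)^b}\,\big((eb)^2|N|\big)^{2n/b}.$$
This is at most $Q$ for a suitable $\kappa$ depending only on $\mathcal G$.

*Outer parts and completions.* Fix an interface $\pi$ that occurs. From a tree with interface $\pi$, delete everything strictly below the selected nodes, but keep the subtrees rooted at their long holes. Call the result the *outer part* of the tree. It determines the letters outside $Y$ and the stack $f\sigma$.

A *completion* of an outer part chooses, for each selected node $A[f\sigma]$:

- a scope of $(A,f)$;
- the holes of this scope at which the retained subtrees are attached, in their original order;
- a derivation tree with yield shorter than $b$ at each remaining hole.

We require the resulting intervals and non-terminals to be those listed in $\pi$.

Every completion gives a derivation tree in which the successors of the former pivot have the same cores as before. For the selected successors this is imposed by $\pi$. For the others, the long holes and their intervals are unchanged. The former pivot is therefore still heavy and has no heavy successor, so by Lemma 4 it is the pivot of the new tree. The same nodes are selected, and the interface is again $\pi$.

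Thus the trees with interface $\pi$ correspond bijectively to pairs of an outer part and a completion of it.

*Counting completions.* Fix an outer part and a word $u\in\Sigma^Y$. For a selected node $\nu$ with non-terminal $A_\nu$, let
$$\omega_\nu(u)=u_0B_1u_1\cdots B_ju_j,$$
where $B_1,\dots,B_j$ label its long holes and $u_0,\dots,u_j$ are the segments of $u$ around them in the interval of $\nu$. As in Lemma 3, the number of completions that spell $u$ on $Y$ is the product, over $\nu$, of the coefficient of $\omega_\nu(u)$ in
$$a_{A_\nu,f}\Big(B:=B+\sum_{|v|<b}a_{B[\sigma]}(v)\,v\Big).\tag{1}$$

If $a_{B[\sigma]}(v)>k$, then no completion has a short hole labelled $B$ with yield $v$. Otherwise, varying the subtree at that hole would give more than $k$ derivations of one word of length $n$. So the product is unchanged if we replace $a_{B[\sigma]}(v)$ by $p(B,v)$ in (1). It is therefore a finite number $g(u)$ that depends only on $\pi$ and $u$.

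Let $g'(u')$ be the number of outer parts for $\pi$ that spell $u'$ outside $Y$. Since $\pi$ occurs, $g$ is not identically zero, so $g'\le k$. The number of derivation trees of $w$ with interface $\pi$ is $g(w|_Y)\,g'(w|_{[n]\setminus Y})$. Summing over $\pi$ proves the theorem. ∎

Formula (1) contains the two kinds of arguments described in the introduction. The variables $B$ have total degree at most $n/b$ in the monomials that we extract, while the coefficients of short words are parameters that may be used any number of times.

## 5 Rectangles and Bilinear Forms

A function *separates* two disjoint sets of coordinates $U,V$ if, after the other coordinates are fixed in any way, it is the product of a function of $U$ and a function of $V$. A rectangle separates any two sets on opposite sides of its cut. Separation passes to subsets of $U$ and $V$, and it is preserved by products of functions.

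We need two lemmas of a known kind, and we include their proofs. The first is a form of Lindsey's lemma. We write $M[U,V]$ for the submatrix of $M$ with rows $U$ and columns $V$.

**Lemma 6.** Let $M$ be a matrix over $\mathbb F_2$, and let $x,y$ be independent uniform vectors. Suppose that $g(x,y)$ satisfies $|g|\le K$ and separates a set $U$ of coordinates of $x$ from a set $V$ of coordinates of $y$. If $M[U,V]$ has rank $\rho$, then
$$\big|\mathbb E\big[g(x,y)(-1)^{x^{\mathsf T}My}\big]\big|\le K\,2^{-\rho/2}.$$

*Proof.* Fix the other coordinates. The expression inside the expectation becomes
$$\alpha(x_U)\,\beta(y_V)\,(-1)^{x_U^{\mathsf T}M[U,V]\,y_V},\qquad|\alpha\beta|\le K.$$
After invertible linear changes of variables, the exponent is the inner product of the first $\rho$ coordinates of the two vectors. Average $\alpha$ and $\beta$ over the remaining coordinates. This gives vectors $\bar\alpha,\bar\beta$ of length $2^\rho$ with $\|\bar\alpha\|_2\|\bar\beta\|_2\le K2^\rho$. The Hadamard matrix of size $2^\rho$ has operator norm $2^{\rho/2}$. So the expectation has absolute value at most $2^{-2\rho}\cdot2^{\rho/2}\cdot K2^\rho$. ∎

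The second is a simple version of Ajtai's rank estimate for random Hankel matrices [3].

**Lemma 7.** Let $h_2,\dots,h_{2r}$ be independent uniform bits, and let $H=(h_{i+j})_{i,j\in[r]}$ over $\mathbb F_2$. If $I,J\subseteq[r]$ have at least $\ell$ elements each, then
$$\Pr\big[\operatorname{rank}H[I,J]<\ell/4\big]\le e^{-\ell/8}.$$

*Proof.* Choose $i_1<\dots<i_\ell$ in $I$ and $j_1<\dots<j_\ell$ in $J$. We grow a non-singular submatrix, starting from the empty one. At step $t$ we add row $i_t$ and column $j_t$ if the result is non-singular.

The determinant tested at step $t$ equals $h_{i_t+j_t}$ plus a function of bits with smaller indices. All earlier steps also depend only on bits with smaller indices. So each step succeeds with conditional probability $1/2$, and the final size has the binomial distribution with parameters $\ell$ and $1/2$. Hoeffding's inequality gives the bound. ∎

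## 6 Unbounded Ambiguity

### 6.1 The Language

Let $\Sigma=\{0,1,\#\}$. A *mirror pair* of a word $u$ is a pair of positions $i<j$ with $i+j=|u|+1$ and $u_i=u_j=1$. Define
$$L=\{\,u\,\#\,v\mid u,v\in\Sigma^*,\ u\text{ has an odd number of mirror pairs}\,\}.$$
This language has the following linear grammar, where $c,c'\in\Sigma$ and $p\in\{0,1\}$:
$$S\to Sc\mid E_1\#,\qquad E_0\to\varepsilon\mid c,$$
$$E_p\to1E_{1-p}1,\qquad E_p\to cE_pc'\quad\text{for }(c,c')\ne(1,1).$$
A word has at most one derivation for each occurrence of $\#$.

**Theorem 8.** Let $\mathcal G$ be any indexed grammar for $L$. For all sufficiently large $n$, some word of length at most $n$ has at least $\frac19\log\log n$ derivation trees. In particular, $L$ has inherent degree $\infty$.

### 6.2 From Rectangles to Ambiguity

*Proof of Theorem 8.* Let $\kappa$ be the constant of Theorem 5. For an integer $k$, put
$$b=128^k,\qquad\ell=2^{256^k},\qquad r=8^k\ell,\qquad s=32\cdot8^k,\qquad n=4r(s+2).$$
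Then $n/b\le136\cdot2^{-k}\ell$. With $Q$ as in Theorem 5, we have
$$k\log Q=k\kappa^b\log(k+1)+4k\,\frac nb\log(\kappa b)=o(\ell)\qquad(k\to\infty).$$
So for every sufficiently large $k$,
$$Q^k\le2^{\ell/16},\qquad4n/b\le\ell,\qquad2b\le\ell,\qquad(k+1)\,2^{\ell/16}e^{-\ell/8}<1.\tag{2}$$

We show that, for such $k$, some word of length $n$ has more than $k$ derivations. Since $\log\log n\le8k+1$, this implies the theorem. Suppose instead that $a_{\mathcal G}\le k$ on $\Sigma^n$.

*Test words.* Let $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_r)$ with $x_i,y_j\in\mathbb F_2^s$, and let $h=(h_2,\dots,h_{2r})$ be a vector of bits. The word $w(h,x,y)$ consists of $4r$ blocks. Each block has a first letter, then $s$ data bits, then the letter $0$.

- For $i\in[r]$, the data of block $i$ is $x_i$.
- For $j\in[r]$, the data of block $2r+j$ is the reversal of $y_j$.
- All other data bits are $0$.
- Block $2r+c$ starts with $\#$ if $2\le c\le2r$ and $h_c=1$. All other blocks start with $0$.

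Consider the prefix that ends just before block $2r+c$. Its reflection exchanges block $i$ with block $2r+c-i$. So its number of mirror pairs is, modulo 2,
$$q_c(x,y)=\sum_{i,j\in[r],\ i+j=c}\langle x_i,y_j\rangle.$$
Hence $w(h,x,y)\notin L$ if and only if $q_c(x,y)=0$ for every $c$ with $h_c=1$.

Put $\psi_h(x,y)=(-1)^{\sum_ch_cq_c(x,y)}$. The exponent is the bilinear form with matrix $H\otimes\mathrm{Id}_s$, where $H=(h_{i+j})$.

For fixed $h$ and $x$, the condition $w(h,x,y)\notin L$ consists of fewer than $2r$ homogeneous linear equations in $y$, and it implies $\psi_h=1$. So for every $h$, with $x$ and $y$ uniform,
$$\mathbb E\big[\mathbf 1[w(h,x,y)\notin L]\cdot\psi_h(x,y)\big]\ge2^{-2r}.\tag{3}$$

*Powers of $a_{\mathcal G}$.* For $I,J\subseteq[r]$, say that a function on $\Sigma^n$ *splits* $(I,J)$ if it separates the positions of the blocks $i$, $i\in I$, from the positions of the blocks $2r+j$, $j\in J$.

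We claim that, for $0\le t\le k$, the function $a_{\mathcal G}^t$ on $\Sigma^n$ is a sum of at most $Q^t$ non-negative functions, each of which splits a pair $(I,J)$ with $|I|,|J|\ge r/8^t$.

For $t=0$, the constant $1$ splits $([r],[r])$. Now let $t<k$, and let $g$ be a summand of $a_{\mathcal G}^t$ that splits $(I,J)$. Then $|I|,|J|\ge8\ell$. Apply Theorem 5, taking for $Z$ the positions of the blocks indexed by $I$. Let $R$ be one of the resulting rectangles, with cut $Y$.

At most $4n/b\le\ell$ blocks meet both $Y$ and its complement. So each side of the cut entirely contains at least $|I|/4-\ell\ge|I|/8$ of the blocks indexed by $I$. One side entirely contains at least $(|J|-\ell)/2\ge|J|/8$ of the blocks indexed by $J$. Let $J'\subseteq J$ index those blocks, and let $I'\subseteq I$ index the blocks lying entirely on the other side.

Both $g$ and $R$ split $(I',J')$, and therefore so does $gR$. Since $g\,a_{\mathcal G}$ is the sum of at most $Q$ such products, the claim follows.

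*Choosing $h$.* The decompositions just constructed hold on all of $\Sigma^n$, so they do not depend on $h$. Together they involve at most $(k+1)Q^k$ pairs $(I,J)$, each with $|I|,|J|\ge\ell$. By Lemma 7 and (2), there is an $h$ such that $\operatorname{rank}H[I,J]\ge\ell/4$ for all these pairs. Fix such an $h$.

The corresponding submatrices of $H\otimes\mathrm{Id}_s$ have rank at least $s\ell/4=8r$. Each summand of $a_{\mathcal G}^t$ lies between $0$ and $k^t$. Lemma 6 therefore gives
$$\big|\mathbb E\big[a_{\mathcal G}(w(h,x,y))^t\,\psi_h(x,y)\big]\big|\le k^t\,2^{\ell/16}\,2^{-4r}\qquad(0\le t\le k).\tag{4}$$

*The contradiction.* On $\Sigma^n$, the function $a_{\mathcal G}$ takes values in $\{0,\dots,k\}$, and it vanishes exactly outside $L$. Thus
$$\mathbf 1[w\notin L]=\prod_{i=1}^k\Big(1-\frac{a_{\mathcal G}(w)}i\Big)=\sum_{t=0}^k\gamma_t\,a_{\mathcal G}(w)^t,$$
where
$$\sum_t|\gamma_t|\,k^t=\prod_{i=1}^k\Big(1+\frac ki\Big)=\binom{2k}k\le4^k.$$
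By (4), the left side of (3) is at most $4^k\,2^{\ell/16}\,2^{-4r}\le2^{-3r}$. This contradicts (3). ∎

## 7 Finite Ambiguity

The language $L$ asks for one of an unbounded number of conditions to hold. We now use a fixed number of conditions, which gives languages of finite inherent degree. For this we need one external result.

**Theorem 9 (Bourgain and Yehudayoff [5]).** There are an integer $d$ and a constant $\eta>0$ such that, for infinitely many $r$, there are strictly increasing partial maps $\varphi_1,\dots,\varphi_d$ from $[r]$ to $[r]$ with
$$\Big|\bigcup_j\varphi_j(I)\Big|\ge(1+\eta)|I|\qquad\text{for all }I\subseteq[r]\text{ with }|I|\le r/2.$$

Increasing $d$ by one, we may assume that $\varphi_1$ is the identity. Restricting the domains of the other maps, we may also assume that the graphs of the maps are pairwise disjoint, without changing their union.

### 7.1 The Languages

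Let $\Gamma=\{0,1\}\times2^{[d]}$, so that a letter is a bit together with a set of flags. For $u\in\Gamma^*$, let $u^{(j)}$ be the sequence of bits of the letters that carry flag $j$.

Let $L_j$ consist of the words $u\#v$, with $u,v\in\Gamma^*$, such that $u^{(j)}$ and the reversal of $v^{(j)}$ have the same length and odd inner product. Each $L_j$ is deterministic context-free, and hence has an unambiguous context-free grammar. With a new letter $\diamond$, put
$$K=L_1\cup\dots\cup L_d,\qquad K_t=(K\diamond)^t.$$
The language $K_t$ has a $d^t$-ambiguous context-free grammar.

### 7.2 From Expansion to Ambiguity

Let $M$ be the $r\times r$ matrix over $\mathbb F_2$ with $M_{i,i'}=1$ exactly when $i'=\varphi_j(i)$ for some $j$.

**Lemma 10.** Let $I,J\subseteq[r]$ with $r/4\le|I|\le r/2$. Then one of $M[I,[r]\setminus J]$ and $M[[r]\setminus I,J]$ has rank at least $\eta r/(8d)$.

*Proof.* Let $I^+=\bigcup_j\varphi_j(I)$. Then
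$$(1+\eta)|I|\le|I^+|\le|I^+\setminus J|+|J\setminus I|+|I|.$$
So one of $I^+\setminus J$ and $J\setminus I$ has at least $\eta r/8$ elements. The elements of the first set index non-zero columns of the first matrix. Since $\varphi_1$ is the identity, the elements of the second set index non-zero columns of the second matrix.

Each row has at most $d$ non-zero entries, and a maximal independent set of rows must meet every non-zero column. So the rank is at least the number of non-zero columns divided by $d$. ∎

**Theorem 11.** Let $\beta=2^{-d-1}$. If $K_t$ has a $k$-ambiguous indexed grammar, then
$$k\ge\frac\beta2\big(e^{\beta^2t/8}-1\big).$$

*Proof.* Fix $t$, $k$ and such a grammar $\mathcal G$. We let $r$ tend to infinity through the values given by Theorem 9.

For $x,y\in\mathbb F_2^r$, define a word $w(x,y)=u\#v$ with $|u|=|v|=r$. The $i$-th letter of $u$ has bit $x_i$ and flags $\{j\mid i\in\operatorname{dom}\varphi_j\}$. The $i$-th letter of $v$ *from the right* has bit $y_i$ and flags $\{j\mid i\in\operatorname{im}\varphi_j\}$. Since $\varphi_j$ is increasing,
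$$w(x,y)\in L_j\iff\sum_{i\in\operatorname{dom}\varphi_j}x_i\,y_{\varphi_j(i)}=1.$$
These $d$ forms add up to $x^{\mathsf T}My$.

Let $W=w(x^1,y^1)\diamond\cdots\diamond w(x^t,y^t)\diamond$, with all vectors independent and uniform. Its length is $n=t(2r+2)$. Put
$$\psi_m=(-1)^{(x^m)^{\mathsf T}My^m},\qquad\Psi=\frac1t\sum_{m=1}^t\psi_m,\qquad\delta=\frac\eta{16d}.$$

Fix $m$, and apply Theorem 5 with $Z$ the set of positions of $x^m$. Choose $b$, independently of $r$, so large that $(\kappa b)^{4n/b}\le2^{\delta r/2}$. For each rectangle, let $I$ and $J$ be the sets of coordinates of $x^m$ and $y^m$ that lie in its cut. Condition on the other vectors and apply Lemmas 10 and 6. The correlation of the rectangle with $\psi_m$ then has absolute value at most $k2^{-\delta r}$. Summing over the rectangles and averaging over $m$, we obtain
$$\mathbb E[a_{\mathcal G}(W)\,\Psi]\to0.\tag{5}$$
The same two lemmas, applied to the constant function $1$, give $\mathbb E[\psi_m]\to0$.

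For fixed $x^m$, the event $w(x^m,y^m)\notin K$ is given by $d$ homogeneous linear equations in $y^m$. So it has probability at least $2^{-d}$, and it implies $\psi_m=1$. For large $r$ it follows that
$$\mathbb E\big[\psi_m\cdot\mathbf 1[w(x^m,y^m)\in K]\big]\le-\beta.$$
Hence $\Pr[W\in K_t]\ge\beta^t$. Moreover, conditioned on $W\in K_t$, the signs $\psi_m$ are independent and have mean at most $-\beta$.

Under this conditioning, Hoeffding's inequality shows that $\Psi>-\beta/2$ has probability at most $\theta=e^{-\beta^2t/8}$. Since $1\le a_{\mathcal G}\le k$ on $K_t$,
$$\mathbb E[a_{\mathcal G}(W)\,\Psi\mid W\in K_t]\le k\theta-\frac\beta2(1-\theta).$$
The left side tends to $0$ by (5), because $a_{\mathcal G}$ vanishes outside $K_t$ and $\Pr[W\in K_t]\ge\beta^t$. So $k\theta\ge\frac\beta2(1-\theta)$, which is the stated bound. ∎

**Corollary 12.** The unambiguous indexed languages are not closed under union. Moreover, the inherent degrees of context-free languages, measured with indexed grammars, include $2$, infinitely many other finite values, and $\infty$.

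*Proof.* The degrees of the languages $K_t$ are finite, and by Theorem 11 they are unbounded. An unambiguous indexed grammar for $K$ would give one for every $K_t$, so $K$ has none.

Let $j$ be least such that $L_1\cup\dots\cup L_j$ has no unambiguous indexed grammar. Then $j\ge2$, and this language is a union of two unambiguous indexed languages. Its degree is therefore $2$. The value $\infty$ is given by Theorem 8. ∎

## 8 Related Work

Inherent ambiguity of context-free languages goes back to Parikh [16]. Crestin [8] gave a language of unbounded inherent ambiguity, and Flajolet [11] developed the analytic method. These results concern context-free grammars only. Adams, Freden and Mishna [1] extended the generating-function method to indexed grammars and raised the question answered here.

We follow Dal Lago, Fiorillo and Pistone [9] in the reading of non-terminals as power series in the model of Laird et al. [14]. Our division of arguments into boundedly used ones and parameters resembles theirs. In [9] that division is enforced by a type system and leads to algebraicity. Here it is made separately in each derivation, according to the lengths of the factors produced, and so it applies to every indexed grammar. Decomposing an indexed derivation according to the lifetime of an index is classical; see Hayashi [12].

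The lower-bound tools come from complexity theory. Covers by rectangles with varying cuts are used in knowledge compilation [6]. The closest earlier use is by Mengel and Vinall-Smeeth [15], who apply discrepancy to bound the size of unambiguous context-free grammars for finite languages. Treating bounded ambiguity by a polynomial in the number of witnesses follows Karchmer, Newman, Saks and Wigderson [13]. Bilinear forms with high-rank submatrices were used against branching programs by Borodin, Razborov and Smolensky [4], and random Hankel matrices by Ajtai [3]. The new ingredient is Theorem 5, which makes these tools available for grammars that duplicate their stacks without bound.

## 9 Conclusion

Inherently ambiguous indexed languages exist, and they can be found among the linear context-free languages. The proof shows that counting the uses of arguments remains informative even when a grammar has no algebraic generating function.

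Several questions remain. The ambiguity needed for $L$ lies between order $\log\log n$ and order $n$, and we have not determined it. We have not settled whether classical examples, such as Crestin's language, stay inherently ambiguous for indexed grammars. Finally, Theorem 5 concerns order 2 only, and we do not know whether some context-free language is inherently ambiguous for recursion schemes of every order.

## References

1. J. Adams, E. Freden, M. Mishna. From indexed grammars to generating functions. *RAIRO Theoretical Informatics and Applications* 47(4), 2013.
2. A. V. Aho. Indexed grammars: an extension of context-free grammars. *Journal of the ACM* 15(4), 1968.
3. M. Ajtai. A non-linear time lower bound for Boolean branching programs. *Theory of Computing* 1, 2005.
4. A. Borodin, A. Razborov, R. Smolensky. On lower bounds for read-$k$-times branching programs. *Computational Complexity* 3, 1993.
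5. J. Bourgain, A. Yehudayoff. Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders. *Geometric and Functional Analysis* 23, 2013.
6. S. Bova, F. Capelli, S. Mengel, F. Slivovsky. Knowledge compilation meets communication complexity. *IJCAI*, 2016.
7. N. Chomsky, M.-P. Schützenberger. The algebraic theory of context-free languages. In *Computer Programming and Formal Systems*, North-Holland, 1963.
8. J.-P. Crestin. Un langage non ambigu dont le carré est d'ambiguïté non bornée. *ICALP*, 1972.
9. U. Dal Lago, G. Fiorillo, P. Pistone. On higher-order probabilistic verification via the weighted relational model of linear logic. arXiv:2604.27986, 2026.
10. M. J. Fischer. Grammars with macro-like productions. *IEEE Symposium on Switching and Automata Theory*, 1968.
11. P. Flajolet. Analytic models and ambiguity of context-free languages. *Theoretical Computer Science* 49, 1987.
12. T. Hayashi. On derivation trees of indexed grammars: an extension of the $uvwxy$-theorem. *Publications of the RIMS* 9, 1973.
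13. M. Karchmer, I. Newman, M. Saks, A. Wigderson. Non-deterministic communication complexity with few witnesses. *Journal of Computer and System Sciences* 49(2), 1994.
14. J. Laird, G. Manzonetto, G. McCusker, M. Pagani. Weighted relational models of typed lambda-calculi. *LICS*, 2013.
15. S. Mengel, H. Vinall-Smeeth. A lower bound on unambiguous context free grammars via communication complexity. *PODS*, 2025.
16. R. J. Parikh. On context-free languages. *Journal of the ACM* 13(4), 1966.
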